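# Scattering from Composite Structures with Closed Loops: Exact Expressions and an Optimal Current Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formalism of Svaneborg and Pedersen gives the scattering from a composite structure in terms of the form factors, form factor amplitudes and phase factors of its sub-units, provided that the structure has no loops. We remove this restriction. We first give exact expressions for any connectivity, in terms of sub-unit functions of several wave vectors. We then derive a rule that needs only the three original functions and no loop integrals. In this rule the path between two sub-units is replaced by an electric current. It is exact for acyclic structures. For a fixed number of loops we prove that its error is $O(1/g)$ at all wave vectors, where $g$ is the number of sub-units in the shortest loop. We also prove that no expression built from the three original functions can improve on this order. Rings, theta-shaped structures and flower-like micelles illustrate the results.

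## I. Introduction

Small-angle scattering data are interpreted by fitting model form factors, so the structures that can be identified are limited by the expressions available. Rings, multicyclic polymers, cyclic rod-coil copolymers and micelles with looped corona chains all contain closed loops. Closure correlates every component of a loop with all the others, which makes such structures hard to model.

Without loops the problem is solved. Following work on copolymers and branched polymers [1,2], Svaneborg and Pedersen expressed the scattering from any acyclic structure of flexibly joined, non-interacting sub-units through three functions per sub-unit [3]. They then extended this to distributed reference points [4]. The present form of the theory, implemented by Jarrett and Svaneborg [5], still excludes loops of sub-units.

With loops, the general results known to us concern Gaussian chains. Casassa treated the ring [6] and Huber the block copolymer ring [7]. In a Gaussian network, mean-square distances are effective resistances [8,9], a fact used in recent work on topological polymers [10,11]. Cantarella et al. constructed the closed ensemble for general pair potentials and studied its second moments [12]. These works give no generic scattering expression for loops of rods, solid bodies or other non-Gaussian sub-units.

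In the present paper we obtain three results for arbitrary sub-units:

1. Exact scattering expressions for any connectivity, eqs. (2.4)–(2.6).
2. An algebraic rule in the three original functions, eq. (2.9), with an error bound valid at all wave vectors, eq. (2.12).
3. A proof that these three functions determine the scattering only for acyclic connectivities, and that the order of our bound is optimal, eq. (2.15).

The first result applies the standard Fourier representation of a constraint [13]. The second and third are the main contribution. The order $1/g$ has a precedent in the conditional limit theorems of Diaconis and Freedman [14], and one step of our proof borrows Tikhomirov's differential operator for characteristic functions [15].

Sect. II presents the theory, Sect. III the sub-unit expressions, Sect. IV the examples and Sect. V our conclusions. The two bounds are proved in the Appendices.

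## II. Theory

A *site* $\mathbf r$ of a sub-unit $K$ is either a scatterer with excess scattering length $b_{\mathbf r}$ or a reference point $\mathbf R_{K\tau}$. We write

$$\rho_K(\mathbf q)=\sum_{\mathbf r\in K}b_{\mathbf r}e^{i\mathbf q\cdot\mathbf r},\qquad \beta_K=\sum_{\mathbf r\in K}b_{\mathbf r},\qquad B_K=\sum_{\mathbf r\in K}|b_{\mathbf r}|,$$

and $\beta_S=\sum_K\beta_K$. The average $\langle\cdots\rangle_K$ is over orientations, conformations and reference point positions of the free sub-unit. The reference points of one sub-unit may have any joint distribution. Different sub-units are independent before linking, and joints are flexible. The three functions of Refs. [3,4] are

$$F_K=\frac{\langle|\rho_K|^2\rangle_K}{\beta_K^{2}},\qquad A_{K\alpha}=\frac{\langle\rho_K e^{-i\mathbf q\cdot\mathbf R_{K\alpha}}\rangle_K}{\beta_K},\qquad \Psi_{K\tau\eta}=\langle e^{i\mathbf q\cdot(\mathbf R_{K\tau}-\mathbf R_{K\eta})}\rangle_K .\tag{2.1}$$

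The connectivity of a structure $S$ is a connected graph whose nodes are the sub-units and the vertices where they meet. Its edges are the *links* $(K,\tau)$, each attaching one reference point to one vertex. Let $c$ be the number of independent loops and $g$ the smallest number of sub-units on a loop. Let $d_{IJ}$ be half the number of links on a shortest path from $I$ to $J$, so that neighbours have $d_{IJ}=1$.

To define the closed structure, we first make the links of a spanning tree. Each of the $c$ remaining *closing links* $e$ has a gap $\mathbf W_e$ between its reference point and its vertex. Then

$$\langle O\rangle_S=\lim_{\epsilon\to0}\frac{\langle O\prod_e\delta_\epsilon(\mathbf W_e)\rangle_{\rm tree}}{\langle\prod_e\delta_\epsilon(\mathbf W_e)\rangle_{\rm tree}},\qquad \delta_\epsilon(\mathbf W)=\int\frac{d^3k}{(2\pi)^3}e^{-\epsilon k^2-i\mathbf k\cdot\mathbf W}.\tag{2.2}$$

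Closure reweights the positions of distributed reference points along with the conformations. If link positions are instead frozen, one evaluates eq. (2.2) at fixed positions and averages afterwards. The two procedures coincide for acyclic structures.

### A. Exact expressions

Assign wave vectors $\mathbf q_{\mathbf r}$ with sum zero to some of the sites. A *flow* assigns a vector $\mathbf k_{K\tau}$ to each link, such that these vectors sum to zero at each vertex and

$$\sum_\tau\mathbf k_{K\tau}=\sum_{\mathbf r\in K}\mathbf q_{\mathbf r}$$

at each sub-unit. A flow with all $\mathbf q_{\mathbf r}=0$ is a *circulation*. The values $\mathbf k_e$ on the closing links are free, and they determine the rest, as one sees by removing the leaves of the tree one at a time. Define

$$\chi_K(\mathbf k)=\Big\langle\exp\Big(i\sum_{\mathbf r\in K}\mathbf q_{\mathbf r}\cdot\mathbf r-i\sum_\tau\mathbf k_{K\tau}\cdot\mathbf R_{K\tau}\Big)\Big\rangle_K .\tag{2.3}$$

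Multiply the gap of every link by its flow vector and sum. The vertex positions cancel, and only closing links have non-zero gaps. Hence

$$\sum_{\mathbf r}\mathbf q_{\mathbf r}\cdot\mathbf r-\sum_e\mathbf k_e\cdot\mathbf W_e=\sum_K\Big(\sum_{\mathbf r\in K}\mathbf q_{\mathbf r}\cdot\mathbf r-\sum_\tau\mathbf k_{K\tau}\cdot\mathbf R_{K\tau}\Big).$$

Each bracket is translation invariant, so it depends only on the internal state of one sub-unit. The tree average therefore factorizes, and eq. (2.2) becomes

$$\big\langle e^{i\sum\mathbf q_{\mathbf r}\cdot\mathbf r}\big\rangle_S=\frac1Z\int_{\rm flows}\!D\mathbf k\prod_K\chi_K(\mathbf k),\qquad D\mathbf k=\prod_e\frac{d^3k_e}{(2\pi)^3},\tag{2.4}$$

where $Z$ is the same integral with all $\mathbf q_{\mathbf r}=0$.

We have set $\epsilon=0$, which is allowed when the integrals converge absolutely and $Z>0$. Otherwise the factor $e^{-\epsilon\sum k_e^2}$ is kept and the limit taken last. Changing the tree is an affine substitution whose integer matrix has an integer inverse. The convergent integrals therefore do not depend on the tree.

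Summing over scatterers leads to the generalized functions

$$\hat\Psi_K=\langle e^{-i\sum\mathbf k_\tau\cdot\mathbf R_\tau}\rangle_K,\quad \hat A_K=\frac{\langle\rho_K(\sum\mathbf k_\tau)\,e^{-i\sum\mathbf k_\tau\cdot\mathbf R_\tau}\rangle_K}{\beta_K},\quad \hat F_K=\frac{\langle|\rho_K(\mathbf q)|^2e^{-i\sum\mathbf k_\tau\cdot\mathbf R_\tau}\rangle_K}{\beta_K^2},\tag{2.5}$$

where $\sum\mathbf k_\tau=0$ in $\hat\Psi_K$ and $\hat F_K$. The form factor is

$$F_S(q)=\frac1{\beta_S^2Z}\Big[\sum_I\beta_I^2\int_{\rm circ}\!D\mathbf k\,\hat F_I\prod_{K\ne I}\hat\Psi_K+\sum_{I\ne J}\beta_I\beta_J\int_{I\to J}\!D\mathbf k\,\hat A_I\hat A_J\prod_{K\ne I,J}\hat\Psi_K\Big].\tag{2.6}$$

The first integral is over circulations. The second is over flows with source $\mathbf q$ at $I$ and sink at $J$. For $c=0$ the only such flow runs along the unique path, and we recover the result of Ref. [4].

Placing further wave vectors on unlinked reference points in eq. (2.4) gives $\hat\Psi_S$, $\hat A_S$ and $\hat F_S$. A structure with loops can thus serve as a sub-unit of a larger structure.

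### B. The current rule

Eq. (2.6) requires $3c$-dimensional integrals and more sub-unit information than eq. (2.1). Both can be avoided when the loops are long.

Call a link a *loop link* if it lies on a loop. Let $s_K$ be the mean of $\langle|\mathbf R_{K\tau}-\mathbf R_{K\eta}|^2\rangle_K/6$ over pairs of distinct loop links of $K$, and give every link of $K$ the resistance $s_K$. If $K$ has no loop links, the value of $s_K$ does not affect the currents.

For $I\neq J$, let $j_{K\tau}$ be the current from $K$ into link $\tau$ when a unit current enters the graph at $I$ and leaves at $J$. One inversion of the weighted graph Laplacian gives these currents for all pairs, independently of $q$.

An electric current is a convex combination of unit flows along paths from $I$ to $J$. So $|j_{K\tau}|\le1$ and $\sum_\tau|j_{K\tau}|\le2$, and the numbers $|j_{I\alpha}|$ and $|j_{J\omega}|$ each form a probability distribution. We use these to define distributed reference points,

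$$A_{I\langle j\rangle}=\sum_\alpha|j_{I\alpha}|A_{I\alpha},\qquad A_{J\langle j\rangle}=\sum_\omega|j_{J\omega}|A_{J\omega}.\tag{2.7}$$

Every other sub-unit is given the factor

$$\Phi_K=1-\frac12\sum_{\tau,\eta}j_{K\tau}j_{K\eta}\Psi_{K\tau\eta}(q)=1-\frac12\Big\langle\Big|\sum_\tau j_{K\tau}e^{i\mathbf q\cdot\mathbf R_{K\tau}}\Big|^2\Big\rangle_K ,\tag{2.8}$$

where $\Psi_{K\tau\tau}=1$. The second form shows that $|\Phi_K|\le1$. For a current $j$ passing through just two links, $\Phi_K=1-j^2(1-\Psi_K)$. The current rule is

$$\boxed{F_S^{\rm cur}(q)=\beta_S^{-2}\Big[\sum_I\beta_I^2F_I+\sum_{I\ne J}\beta_I\beta_JA_{I\langle j\rangle}A_{J\langle j\rangle}\prod_{K\ne I,J}\Phi_K\Big].}\tag{2.9}$$

In an acyclic structure all currents are $0$ or $\pm1$, and eq. (2.9) is exactly the expression of Ref. [4].

To state its accuracy, we assume that there are a length $\ell$ and an exponent $a>0$ such that, for any two sites and any two distinct links of any one sub-unit,

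$$\langle|\mathbf r-\mathbf r'|^4\rangle_K\le\ell^4,\qquad|\Psi_{K\tau\eta}(q)|\le(1+q^2\ell^2)^{-a}.\tag{2.10}$$

Sect. III shows that these conditions are mild.

It is convenient to state the bound for single sites $\mathbf r\in I$ and $\mathbf r'\in J$. For $I\ne J$, put

$$\Phi_I=\sum_\alpha|j_{I\alpha}|\langle e^{i\mathbf q\cdot(\mathbf r-\mathbf R_{I\alpha})}\rangle_I,\qquad T_{\mathbf r\mathbf r'}=\prod_K\Phi_K,\tag{2.11}$$

with $\Phi_J$ defined in the same way from $\mathbf r'$. For $I=J$, put $T_{\mathbf r\mathbf r'}=\langle e^{i\mathbf q\cdot(\mathbf r-\mathbf r')}\rangle_I$.

**Error bound.** *There are positive constants $C$, $\gamma$ and $g_0$, depending only on $c$ and $a$, with the following property. If eq. (2.10) holds and $g\ge g_0$, then the integrals in eq. (2.4) for a pair of sites converge absolutely, $Z>0$, and for all $q$*

$$\big|\langle e^{i\mathbf q\cdot(\mathbf r-\mathbf r')}\rangle_S-T_{\mathbf r\mathbf r'}\big|\le\frac Cg\,e^{-\gamma d_{IJ}x},\qquad x=\min(1,q^2\ell^2).\tag{2.12}$$

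The proof is in Sect. VI. The sub-units may all be different, and their number, the lengths of the longer loops and the side branches are unrestricted.

Taking one or both sites to be reference points gives the amplitudes and phase factors of $S$ to the same accuracy. Summing over scatterers gives

$$|F_S-F_S^{\rm cur}|\le\frac C{g\beta_S^2}\sum_{I,J}B_IB_Je^{-\gamma d_{IJ}x}.\tag{2.13}$$

Suppose, for instance, that there are $N$ sub-units with equal $\beta_K=B_K$, and that at most $m$ of them lie at any one distance from a given sub-unit. Summing the geometric series and enlarging $C$ gives

$$|F_S-F_S^{\rm cur}|\le\frac{Cm}{g\,(1+Nx)}.\tag{2.14}$$

The error is thus smaller by the factor $1/g$ than an envelope with the Debye decay. This holds from the Guinier regime to wave vectors that resolve individual sub-units, where a Gaussian network model no longer applies.

### C. Optimality

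**Lower bound.** *For every connectivity with a loop, there are two choices $U$ and $V$ of sub-units for which all the functions in eq. (2.1) coincide, while*

$$\beta_S^2\,(F_S^U-F_S^V)\ge\frac{1-e^{-4q^2}}{4g}.\tag{2.15}$$

*The choices satisfy eq. (2.10) with fixed $\ell$ and $a$. They have $\beta_K=B_K=2$ and differ in one sub-unit. For a ring of $N$ sub-units, changing all of them gives $F_S^U-F_S^V\ge(1-e^{-4q^2})/(16N^2)$.*

The construction, which fixes the unit of length, is in Sect. VII. It follows that the three original functions determine the form factor for all sub-units if and only if the connectivity is acyclic.

Moreover, any expression built from those functions errs by at least half this difference on $U$ or on $V$. For the ring at fixed $q>0$ this is of order $N^{-2}$, the same as eq. (2.14). The order of the current rule can therefore not be improved uniformly in $q$.

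## III. Sub-units

The second condition in eq. (2.10) holds for some $a$ whenever the first holds and $\langle|\mathbf R_\tau-\mathbf R_\eta|^{-\delta}\rangle<\infty$ for some $0<\delta\le1$. Indeed, $|\operatorname{sinc}y|\le|y|^{-\delta}$, with $\operatorname{sinc}y=\sin y/y$, gives a power-law decay of $\Psi$. Also $|\Psi|<1$ for $q>0$, and $1-\Psi$ grows quadratically at small $q$. The ratio $-\ln|\Psi|/\ln(1+q^2\ell^2)$ thus has a positive infimum.

This covers any finite collection of the rods, polymers, loops, disks, spheres and cylinders of Ref. [4], linked at distinct fixed points or at independently distributed points. Two links that always coincide are replaced by one link to a common vertex.

For the exact expressions, a sub-unit with ends $\alpha$ and $\omega$ is described by $\Psi(k)$ together with

$$\hat A(\mathbf k,\mathbf k')=\beta^{-1}\sum_{\mathbf r}b_{\mathbf r}\langle e^{i\mathbf k\cdot(\mathbf r-\mathbf R_\alpha)+i\mathbf k'\cdot(\mathbf R_\omega-\mathbf r)}\rangle,\qquad \hat F(\mathbf q,\mathbf k)=\beta^{-2}\langle|\rho(\mathbf q)|^2e^{i\mathbf k\cdot(\mathbf R_\omega-\mathbf R_\alpha)}\rangle .\tag{3.1}$$

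Below, $\mathbf k'=\mathbf k+\mathbf q$. In the following three cases $\hat A$ is symmetric in its arguments.

For a rod of length $L$, we write $\mathbf r=\mathbf R_\alpha+z(\mathbf R_\omega-\mathbf R_\alpha)$ and average over orientations. Then $\Psi=\operatorname{sinc}kL$ and

$$\hat A=\int_0^1\!dz\operatorname{sinc}(L|\mathbf k+z\mathbf q|),\qquad\hat F=\int_{-1}^1\!dz\,(1-|z|)\operatorname{sinc}(L|\mathbf k+z\mathbf q|).\tag{3.2}$$

For a Gaussian polymer with $R_g^2=t$, a fraction $z$ of the contour carrying $\mathbf k$ contributes $e^{-tzk^2}$. Then $\Psi=e^{-tk^2}$ and

$$\hat A=\frac{e^{-tk^2}-e^{-tk'^2}}{t(k'^2-k^2)},\qquad\hat F=\int_0^1\!dz\,(1-z)\,e^{-t(1-z)k^2}\sum_\pm e^{-tz|\mathbf k\pm\mathbf q|^2}.\tag{3.3}$$

For a solid sphere of radius $R$, each independent surface link contributes $\sigma(k)=\operatorname{sinc}kR$. With $\varphi=3(\sin qR-qR\cos qR)/(qR)^3$,

$$\Psi=\sigma(k)^2,\qquad\hat A=\varphi\,\sigma(k)\sigma(k'),\qquad\hat F=\varphi^2\sigma(k)^2.\tag{3.4}$$

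## IV. Scattering examples

### A. Rings

Consider $N$ identical sub-units, each joined by $\omega$ to the $\alpha$ end of the next. The flow is $\mathbf k$ on one arc between two scatterers and $\mathbf k'$ on the other. A pair $m$ steps apart has $m-1$ and $N-m-1$ intervening sub-units on the two arcs. Summing the geometric series in eq. (2.6) gives

$$F_{\rm ring}=\frac{\displaystyle\int d^3k\Big[\hat F(\mathbf q,\mathbf k)\Psi(k)^{N-1}+\hat A(\mathbf k,\mathbf k')\hat A(\mathbf k',\mathbf k)\frac{\Psi(k')^{N-1}-\Psi(k)^{N-1}}{\Psi(k')-\Psi(k)}\Big]}{\displaystyle N\int d^3k\,\Psi(k)^N}.\tag{4.1}$$

By isotropy the numerator is a double integral. With eq. (3.2) and $N\ge4$, this is the exact form factor of a freely jointed polygon of rods. With eq. (3.4) it describes a closed necklace of spheres.

In the current rule the two arcs carry $1-\mu$ and $\mu$, where $\mu=m/N$. Hence

$$\begin{aligned}F^{\rm cur}_{\rm ring}=\frac FN+\frac1N\sum_{m=1}^{N-1}&[(1-\mu)A_\omega+\mu A_\alpha]\,[(1-\mu)A_\alpha+\mu A_\omega]\\ &\times[1-(1-\mu)^2(1-\Psi)]^{m-1}[1-\mu^2(1-\Psi)]^{N-m-1}.\end{aligned}\tag{4.2}$$

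As a check, let $N\to\infty$ at fixed $y=N(1-\Psi)$. Eq. (4.2) tends to $\int_0^1e^{-y\mu(1-\mu)}d\mu$, which is Casassa's function [6].

### B. Theta-shaped structures

Join two vertices by $f$ chains of $n$ identical sub-units, so that $c=f-1$ and $g=2n$. Let the centres of $I$ and $J$ lie at fractions $\mu$ and $\nu$ along their chains, and put $\Delta=(\nu-\mu)/f$. Measured in the direction of increasing fraction, the currents are as follows.

- If $I$ and $J$ are on different chains, the current is $\Delta+\mu-1$ before $I$ and $\Delta+\mu$ after it. It is $\Delta+1-\nu$ before $J$ and $\Delta-\nu$ after it.
- If they are on the same chain with $\mu<\nu$, the current is $1+(1-f)\Delta$ between them and $(1-f)\Delta$ on the rest of that chain.
- Every other chain carries $\Delta$.

These currents are conserved and give the same potential drop along every chain. Inserting them in eq. (2.9) gives the form factor for any type of sub-unit satisfying eq. (2.10). For fixed $f$ and $\beta_K=B_K$, the error is $O(1/[n(1+nx)])$.

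### C. Flower-like micelles

Attach both ends of each of $n$ sub-units $T$ to independent points on the surface of a spherical core $C$. These loops are short, so we use eq. (2.6). The core factor is a product over its links, and the $n$ loop integrals separate:

$$\beta_S^2F_{\rm flower}=\beta_C^2\varphi^2+n\beta_T^2\tilde F+2n\beta_C\beta_T\varphi\tilde A+n(n-1)\beta_T^2\tilde A^2,\tag{4.3}$$

$$\tilde A=\frac{\int d^3k\,\hat A_T(\mathbf k,\mathbf k')\sigma(k)\sigma(k')}{\int d^3k\,\Psi_T(k)\sigma(k)^2},\qquad\tilde F=\frac{\int d^3k\,\hat F_T(\mathbf q,\mathbf k)\sigma(k)^2}{\int d^3k\,\Psi_T(k)\sigma(k)^2}.$$

This is the exact counterpart, for a looped corona, of the micelle expressions of Refs. [4,16].

## V. Conclusions

We have extended the sub-unit description of scattering to structures with loops. Exactly, the path between two sub-units becomes an integral over flows. For long loops, a single electric current can be used instead, together with the sub-unit functions that are already tabulated. The resulting error is $O(1/g)$ at all wave vectors, and no expression in those functions achieves a better uniform order.

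The constants in the bound depend on the number of loops, and we have neither optimized them nor evaluated them numerically. The bound therefore concerns molecules and aggregates with a limited number of loops, not macroscopic gels. Short loops can first be absorbed into composite sub-units by eq. (2.4). As in Refs. [3–5], joints are flexible and sub-units may pass through each other.

## VI. Appendix: Proof of the error bound

We set $\ell=1$ and $d=d_{IJ}$. The positive constants $C$ and $\gamma$ depend only on $c$ and $a$ and may change from line to line. We take $g\ge g_0(c,a)$ throughout.

Expanding eq. (2.10) at small $q$ gives $a\le s_K\le1/6$. For sub-units without loop links we choose $s_K=1/6$.

Let $j^0$ be the unit flow along a shortest path from $I$ to $J$. If $I=J$, put $j=j^0=0$. Kirchhoff's voltage law states that

$$\sum_{K,\tau}s_Kj_{K\tau}\kappa_{K\tau}=0\quad\text{for every circulation }\kappa .\tag{6.1}$$

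In particular, $j$ minimizes $\sum s_Kj_{K\tau}^2$ among unit flows.

### A. Strands and loop coordinates

Call a link *active* if it is a loop link or lies on the chosen path. Every flow from $I$ to $J$ is $\mathbf qj^0$ plus a circulation, so it vanishes on all other links.

The active links form a graph with $c$ independent loops and no dead ends except possibly $I$ and $J$. Cut this graph at $I$, at $J$, at all nodes of degree at least three, and at one vertex of each loop that is still uncut. It falls into $M\le C$ unbranched *strands*.

We call the sub-units at the cuts *special*. There are at most $C$ of them, each with at most $C$ active links. The sub-units inside strands are *simple*. All remaining sub-units contribute a factor one.

A simple sub-unit carries $\pm\mathbf k_K$ on its two active links, and this vector is constant along the strand. It contributes $\chi_K=\Psi_K(k_K)=\langle\cos\mathbf k_K\cdot\mathbf X\rangle$, where $\mathbf X$ joins the two links. If it lies on a loop, these are its only loop links, so $\langle\mathbf X\mathbf X^T\rangle=2s_K\mathbb 1$.

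Weight each strand $P$ by its number $n_P$ of simple sub-units, and choose a spanning forest of minimum weight. Call the $c$ omitted strands *chords*. Each chord $e$ is a heaviest strand on the loop that it closes. That loop has at least $g-C$ simple sub-units, so $n_e\ge g/C$.

We parametrize circulations $\boldsymbol\kappa$ by their chord values $\boldsymbol\kappa_e=\mathbf u_e/\sqrt{n_e}$, with $u\in\mathbb R^{3c}$. Up to a constant that cancels in eq. (2.4), $du$ is the measure $D\mathbf k$.

On a strand $P$, the circulation is a signed sum of those $\boldsymbol\kappa_e$ whose loops contain $P$. All these chords have $n_e\ge n_P$. With $E=\frac12\sum s_K|\boldsymbol\kappa_{K\tau}|^2$, it follows that

$$\max|\boldsymbol\kappa|\le C|u|/\sqrt g,\qquad a|u|^2\le E\le C|u|^2.\tag{6.2}$$

These estimates also hold for the scalar circulation $\xi=j-j^0$, so $\max|\xi|^2\le CE(\xi)/g$. By eq. (6.1), $2E(\xi)=-\sum s_Kj^0\xi\le Cd\max|\xi|$. Combining these inequalities, and using the minimum property of $j$ for the last statement,

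$$\max|\xi|\le Cd/g,\qquad\sum\xi^2\le Cd^2/g,\qquad\sum j^2\le Cd .\tag{6.3}$$

### B. Decay of the products

For $I\ne J$ and any flow of size $q$ from $I$ to $J$, the strands with $|\mathbf k|\ge q/M$ connect $I$ to $J$. Otherwise some cut would carry less than $q$. At least $d-C$ simple sub-units therefore have $|\mathbf k_K|\ge q/M$.

Split the bound $(1+k_K^2)^{-a}$ on each simple factor into two square roots. Use one root on these sub-units and the other on the chords. With $\mathbf v_e=\sqrt{n_e}\,\mathbf k_e$, this gives

$${\prod_K}'|\chi_K|\le Ce^{-\gamma dx}\,w(v),\qquad w(v)=\prod_e\big(1+|\mathbf v_e|^2/n_0\big)^{-an_0/4}.\tag{6.4}$$

The prime means that any two factors may be omitted. We have used that $(1+y/n)^n$ increases with $n$ and that $n_e\ge n_0$, where we fix $n_0=20/a$. With this choice $\int(1+|v|)^6w\,dv<\infty$. Eq. (6.4) also holds for $d=0$ and for $q=0$, so all the integrals converge absolutely.

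For simple sub-units, eq. (2.10) gives

$$|\Phi_K|\le1-j_K^2(1-|\Psi_K(q)|)\le e^{-\gamma j_K^2x}.\tag{6.5}$$

The cut argument applied to $j$ gives $\sum_{\rm simple}j_K^2\ge(d-C)/M^2$. Hence $|T_{\mathbf r\mathbf r'}|\le Ce^{-\gamma dx}$.

Fix $\delta=\delta(c,a)>0$ so small that $d\le\delta g$ implies two things: $\max|\xi|\le\frac12$, and the chosen path contains no chord. Until the last paragraph of this Appendix, we assume that $q\le1$ or $d\le\delta g$.

### C. Removing the loop integrals

Define a base flow $\mathbf p$ and an auxiliary flow $\tilde{\mathbf p}$ by

$$\mathbf p=\tilde{\mathbf p}=\mathbf qj\quad(q\le1),\qquad\qquad\mathbf p=\mathbf qj^0,\ \ \tilde{\mathbf p}=0\quad(q>1).$$

The numerator of eq. (2.4) is proportional to $\int H\,du$, where $H(u)=\prod_K\chi_K(\mathbf p+\boldsymbol\kappa)$. For $|t|\le1$, put

$$\phi_K(t)=\chi_K(\mathbf p+t\boldsymbol\kappa),\qquad h(t)=e^{-(1-t^2)E}\prod_K\phi_K(t).$$

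Then $h(\pm1)=H(\pm u)$ and $h(0)=H(0)e^{-E}$. Define

$$\lambda_K=s_K\sum_\tau\boldsymbol\kappa_{K\tau}\cdot(\tilde{\mathbf p}_{K\tau}+t\boldsymbol\kappa_{K\tau}),\qquad D_K=\frac d{dt}+\lambda_K .$$

Eq. (6.1) gives $\sum_K\lambda_K=2tE$. This is the step that singles out the electric current. It follows that

$$h''=e^{-(1-t^2)E}\Big[\sum_K(D_K^2\phi_K)\prod_{L\ne K}\phi_L+\sum_{K\ne K'}(D_K\phi_K)(D_{K'}\phi_{K'})\prod_{L\ne K,K'}\phi_L\Big].\tag{6.6}$$

*Simple sub-units with $\mathbf p_K=\tilde{\mathbf p}_K$.* If $K$ is not on a loop, then $\boldsymbol\kappa_K=0$ and $D_K\phi_K=0$. Otherwise write $\mathbf k=\mathbf p_K+t\boldsymbol\kappa_K$, so that $\lambda_K=2s_K\boldsymbol\kappa_K\cdot\mathbf k$. We have

$$\nabla\Psi_K+2s_K\mathbf k=\langle\mathbf X(\mathbf k\cdot\mathbf X-\sin\mathbf k\cdot\mathbf X)\rangle,\qquad\nabla\nabla\Psi_K+2s_K\mathbb 1=\langle\mathbf X\mathbf X^T(1-\cos\mathbf k\cdot\mathbf X)\rangle .$$

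Both are at most $Ck^2$ in norm, by the moment condition. Also $|\nabla\Psi_K|\le k$ and $|1-\Psi_K|\le\min(k,k^2)$. Since $D^2\phi=(\phi''+\lambda'\phi)+2\lambda\phi'+\lambda^2\phi$, we obtain

$$|D_K\phi_K|\le C|\boldsymbol\kappa_K|k^2,\qquad|D_K^2\phi_K|\le C|\boldsymbol\kappa_K|^2k^2 .$$

By eqs. (6.2) and (6.3), the sum of $k^2$ over these sub-units is at most $C(dx+|u|^2)$.

*Other sub-units.* These are the special ones and, for $q>1$, those on the path. There are at most $C(1+dx)$ of them. Because $\sum_\tau\boldsymbol\kappa_{K\tau}=0$, derivatives of $\phi_K$ involve only distances within $K$. Hence $|\phi_K'|\le C\max|\boldsymbol\kappa|$ and $|\phi_K''|\le C\max|\boldsymbol\kappa|^2$. Using $|\tilde{\mathbf p}|\le1$ and eq. (6.2),

$$|D_K\phi_K|\le C(1+|u|)^2/\sqrt g,\qquad|D_K^2\phi_K|\le C(1+|u|)^4/g .$$

Inserting both cases and eq. (6.4) in eq. (6.6) gives

$$|h''(t)|\le\frac Cg(1+dx)^2e^{-\gamma dx}\,(1+|u|)^6\,e^{-(1-t^2)a|u|^2}\,w(v^0+tu),$$

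where $\mathbf v^0_e=\sqrt{n_e}\,\mathbf p_e$. For $q\le1$, eq. (6.3) gives $|v^0|^2\le Cdx$. For $q>1$ we have $v^0=0$, since the path contains no chord.

Now integrate over $u$. For $t^2\le\frac12$, use the Gaussian factor and $w\le1$. For $t^2>\frac12$, substitute $v=v^0+tu$, which costs at most a factor $C(1+dx)^3$. Powers of $dx$ are absorbed by reducing $\gamma$. Thus $\int|h''|\,du\le Ce^{-\gamma dx}/g$, uniformly in $t$.

The identity $h(1)+h(-1)-2h(0)=\int_{-1}^1(1-|t|)h''\,dt$ then yields

$$\Big|\int H\,du-H(0)Z_0\Big|\le\frac Cge^{-\gamma dx},\qquad Z_0=\int e^{-E}du .$$

By eq. (6.2), $1/C\le Z_0\le C$. The same argument at $q=0$, in the same coordinates, shows that the denominator of eq. (2.4) is $Z_0+O(1/g)$. In particular it is positive. Since $|H(0)|\le Ce^{-\gamma dx}$, we conclude that

$$\Big|\langle e^{i\mathbf q\cdot(\mathbf r-\mathbf r')}\rangle_S-\prod_K\chi_K(\mathbf p)\Big|\le\frac Cge^{-\gamma dx}.\tag{6.7}$$

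For $I=J$ this is eq. (2.12).

### D. Reduction to the three original functions

For $I\neq J$ it remains to compare $\chi_K(\mathbf p)$ with $\Phi_K$. We regard $\Phi_K$ as a polynomial in the currents, writing $j_{I\alpha}$ and $-j_{J\omega}$ for the absolute values in $\Phi_I$ and $\Phi_J$. At $j=j^0$ it equals $\chi_K(\mathbf qj^0)$ for every $K$. We claim that

$$\sum_K|\chi_K(\mathbf p)-\Phi_K|\le\frac Cg\big[dx+(dx)^2\big].\tag{6.8}$$

*Case $q>1$.* Here $\mathbf p=\mathbf qj^0$. Each special sub-unit, and each sub-unit on the path, contributes at most $C\max|\xi|$. Each other simple sub-unit contributes at most $2\xi_K^2$. Eq. (6.3) gives the claim.

*Case $q\le1$, special sub-units.* By isotropy, $\chi_K(\mathbf qj)=\langle\cos\mathbf q\cdot\mathbf Y\rangle$. Here $\mathbf Y$ is a combination of vectors within $K$ that depends affinely on the currents. Along the segment $j^0+t\xi$, the derivative of $\chi_K$ is therefore at most $Cq^2\max|\xi|$.

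The same holds for $\Phi_K$. Indeed, by current conservation $1-\Phi_K$ is a combination of terms $1-\langle\cos\mathbf q\cdot(\text{distance vector})\rangle\le q^2$, with coefficients linear or quadratic in the currents. The special sub-units thus contribute at most $Cdx/g$ in total.

*Case $q\le1$, simple sub-units.* With $\theta(y)=\cos y-1+y^2/2$,

$$\chi_K(\mathbf qj)-\Phi_K=\big\langle\theta(j_K\,\mathbf q\cdot\mathbf X)-j_K^2\,\theta(\mathbf q\cdot\mathbf X)\big\rangle .$$

We have $|\theta|\le y^4/24$ and $|\theta'|\le|y|^3/6$. The difference is therefore at most $Cq^4j_K^2$, and its derivative in $j_K$ is at most $Cq^4$. It also vanishes at $j_K=\pm1$. So it is at most $Cq^4\xi_K^2$ off the path and $Cq^4|\xi_K|$ on the path. By eq. (6.3) the sum is at most $C(dx)^2/g$. This proves eq. (6.8).

Now replace the factors $\chi_K(\mathbf p)$ by $\Phi_K$ one at a time. Each difference is multiplied by at most $\prod_{L\ne K}\max(|\chi_L|,|\Phi_L|)$, and this product is at most $Ce^{-\gamma dx}$:

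- For $q\le1$, both factors of a simple sub-unit are at most $e^{-\gamma j_L^2x}$, and $\sum j_L^2\ge(d-C)/M^2$.
- For $q>1$, both are at most $e^{-\gamma}$ for each simple sub-unit on the path, because $|j_L|\ge\frac12$ there.

Eqs. (6.7) and (6.8) now give eq. (2.12), after reducing $\gamma$.

Finally, suppose that $q>1$ and $d>\delta g$. By eq. (6.4) and the estimate of the denominator, the exact average is at most $Ce^{-\gamma d}$ in modulus. So is $T_{\mathbf r\mathbf r'}$. Since $e^{-\gamma d}\le(C/g)e^{-\gamma d/2}$ in this range, eq. (2.12) holds here too. ∎

## VII. Appendix: Proof of the lower bound

Give each sub-unit a centre $\mathbf O$ and reference points $\mathbf O+\mathbf X_\tau$. The $\mathbf X_\tau$ are independent isotropic Gaussian vectors with variance 2 per component.

Place two unit scatterers at $\mathbf O+\mathbf Y$ and $\mathbf O+\zeta\mathbf Y$. Here $\mathbf Y$ is another such Gaussian vector, independent of everything else, and $\zeta=\pm1$. We use two types of sub-unit:

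- In type $V$, $\zeta=1$ with probability $2^{-3/2}$, independently of the $\mathbf X_\tau$.
- In type $U$, $\zeta=1$ with conditional probability $e^{-|\mathbf X_1|^2/4}$.

Both types have $\Psi_{\tau\eta}=e^{-2q^2}$ and bounded moments, so eq. (2.10) holds with fixed $\ell$ and $a$.

In both types, the position of either scatterer relative to $\mathbf O$ is Gaussian and independent of the $\mathbf X_\tau$. The two types therefore have the same $\hat\Psi$ and $\hat A$. Hence they have the same $\Psi_{\tau\eta}$ and $A_\alpha$, and they give the same terms with $I\ne J$ in eq. (2.6).

If $\zeta=1$ has probability $P$, the self term of a sub-unit is

$$\langle|\rho|^2\rangle=2+2\big[P+(1-P)e^{-4q^2}\big].\tag{7.1}$$

If $\mathbf X_1$ has variance $2\vartheta$ per component, type $U$ has $P=(1+\vartheta)^{-3/2}$. A free sub-unit has $\vartheta=1$, so the two types also have the same $F_K$.

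Closing the structure conditions the Gaussian vectors $\mathbf X_\tau$ to be orthogonal to all circulations. Thus $1-\vartheta$ is the squared norm of the projection of the unit vector of link 1 onto the space of circulations. Choose link 1 on a shortest loop, which has $2g$ links. Projecting onto that loop alone shows that $1-\vartheta\ge1/(2g)$.

Changing this one sub-unit from type $V$ to type $U$ leaves all other terms unchanged. By eq. (7.1) and convexity, it increases $\beta_S^2F_S$ by

$$2(1-e^{-4q^2})\big[(1+\vartheta)^{-3/2}-2^{-3/2}\big]\ge3\cdot2^{-5/2}(1-e^{-4q^2})(1-\vartheta)\ge\frac{1-e^{-4q^2}}{4g}.$$

This is eq. (2.15). In a ring we have $g=N$ and $\beta_S=2N$. The increases from all $N$ sub-units add, which gives the stated ring bound. ∎
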